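\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\mcl}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\gm}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\povm}[1]{\boldsymbol{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[1]{|#1\rangle\!\langle#1|}
\newcommand{\DM}{D_{\mf{M}}}

\title{Optimal stability of macroscopic states:\\ observational deficit, spectral gap, and correlations}
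\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum state is macroscopic when an observer can reconstruct it from a prior and the statistics of a measurement. Nagasawa, Wakakuwa, Kato, and Buscemi determined these states explicitly as the zeros of the observational deficit. We prove the optimal quantitative form of their theorem: a state with deficit $\delta$ has infidelity at most $(1-e^{-\delta})/g$ to an exactly macroscopic state, where $g>0$ is the spectral gap of the coarse-graining map. The bound has no dimensional factor, holds for every channel and every invertible prior, tensorizes, and is attained for every value of the gap and of the infidelity.

We then determine how fast the relative entropy of microscopicity vanishes with the deficit in the presence of quantum side information. The worst-case rate is exactly of order $\delta$ or $\delta\log(1/\delta)$, and an algebraic criterion decides which. The second case lies outside the reach of linear entropy contraction inequalities.

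Finally, we characterize locally macroscopic states for correlated priors and compare observational discord with the relative entropy of local microscopicity, answering two questions of the same authors. For local measurements with product priors, we also show that the ordinary Petz map obeys a recovery bound with a universal constant.
\end{abstract}

\section{Introduction}

Von Neumann's macroscopic entropy~\cite{vN} and its descendant, observational entropy~\cite{SDA,Bai}, describe a quantum system as seen through a limited measurement. The information that such a measurement misses about a state, relative to a prior, is the \emph{observational deficit}. Nagasawa, Wakakuwa, Kato, and Buscemi~\cite[Theorem~4.2]{NWKB} proved that the deficit vanishes exactly on the \emph{macroscopic states} $\sum_yc_y\Pi_y\gm$. Here $\gm$ is the prior, and $\{\Pi_y\}$ is the finest projective post-processing of the measurement that commutes with $\gm$. Their theorem gives no information when the deficit is small but nonzero.

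Two lines of research bear on that case. Approximate recovery theorems~\cite{Wilde,JRSWW} show that a state with small deficit is almost fixed by a suitable channel. This is weaker than being close to an exact fixed point, as the failure of robustness of quantum Markov chains shows~\cite{ILW,CSW}. One can approach a fixed point by iterating the channel (see~\cite{Bha26,SF}), but the errors then accumulate over a mixing time.

Strong data processing inequalities instead bound the entropy loss from below by a multiple of the relative entropy to the fixed points. Gao and Rouz\'e~\cite{GR} and Gao, Junge, LaRacuente, and Li~\cite{GJLL} proved such bounds, uniformly in a reference system, under GNS detailed balance. Gao and Wang~\cite{GW} need only a KMS spectral gap, but treat a unique fixed state without a reference system. Gao and Guo~\cite{GG1,GG2} allow arbitrary fixed points and reference systems, but need a GNS gap, as does~\cite{GW2}. The constants involve an index, a mixing time, or a hyperboundedness estimate. Moreover, the GNS gap can vanish, and Liu, Wan, and Wu~\cite{LWW} showed for semigroups that the linear inequality then fails with a single reference qubit.

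Our aim is a stability theorem free of these restrictions. Let $\delta$ be the deficit of a state and $\eps$ its infidelity to the nearest macroscopic state. The central result is
\begin{equation}\label{eq:intro}
g\,\eps\leq1-e^{-\delta}\;,
\end{equation}
where $g$ is the spectral gap of the coarse-graining map. This is a gap of KMS type and is always positive. For a measurement, it is the gap of a classical Markov chain on the outcomes. Inequality~\eqref{eq:intro} holds for arbitrary channels, and no better relation between $g$, $\eps$, and $\delta$ exists. Its classical antecedent is Miclo's bound on entropy loss by a Dirichlet form~\cite{Miclo}. The proof uses complex interpolation, in the tradition of~\cite{Wilde,JRSWW,Yang}. To our knowledge, the new step is to choose an analytic family whose values on an entire boundary line are controlled by the gap and by Uhlmann's theorem.

Next, we turn to the relative entropy of microscopicity. We show that it is always $O(\delta\log(1/\delta))$, uniformly in the reference system, and that this order is attained whenever the linear inequality fails. We then apply these results to correlations, where we settle the questions on correlated priors and observational discord raised in~\cite[Section~6]{NWKB}.

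Section~\ref{sec:notations} fixes conventions, and Section~\ref{sec:macro} introduces the gap and collects known structural facts. Section~\ref{sec:stability} proves~\eqref{eq:intro} and its optimality. Section~\ref{sec:micro} treats the relative entropy of microscopicity, and Section~\ref{sec:corr} treats correlations.

\section{Notations}\label{sec:notations}

All Hilbert spaces are finite-dimensional and logarithms are natural. We write $\mcl{L}(\mcl{H})$ for the operators on $\mcl{H}$, $u$ for the uniform state, $\|\cdot\|_p$ for Schatten norms, and $\langle X,Y\rangle=\Tr[X^\dagger Y]$. A star denotes the adjoint of a map for this inner product. The von Neumann entropy is $S$, the binary entropy is $h_2$, and $D(\rho\|\sigma)=\Tr[\rho(\log\rho-\log\sigma)]$. We abbreviate the data processing inequality as DPI.

The fidelity is $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$. Both $\sqrt{1-F}$ and $\arccos\sqrt F$ are metrics that do not increase under channels. Uhlmann's theorem reads
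\begin{equation}\label{eq:uhlmann}
F(\rho,\sigma)=\max\{|\langle\zeta,\psi\rangle|^2:\ \psi\psi^\dagger=\rho,\ \zeta\zeta^\dagger=\sigma\}\;.
\end{equation}

Throughout, $\Phi$ is a channel and $\gm$ is an invertible state, the prior. We restrict the output space so that $\tau:=\Phi(\gm)$ is invertible. The Petz map~\cite{Petz} is
\[
\mcl{R}(Y)=\gm^{1/2}\Phi^*(\tau^{-1/2}Y\tau^{-1/2})\gm^{1/2}\;.
\]
The Schwarz inequality states that $\Phi^*(b^\dagger b)\geq\Phi^*(b)^\dagger\Phi^*(b)$. If equality holds and $W=\Phi^*(b)$, then $\Phi^*(Yb)=\Phi^*(Y)W$ for all $Y$~\cite{Choi}. By duality, in that case
\begin{equation}\label{eq:choi}
\Phi(WX)=b\,\Phi(X)\;,\qquad\Phi(XW^\dagger)=\Phi(X)\,b^\dagger\qquad\text{for all }X\;.
\end{equation}

\section{Macroscopic states and the coarse-graining gap}\label{sec:macro}

We use the terminology of~\cite{NWKB}, with the measurement replaced by an arbitrary channel.

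\begin{definition}[Deficit and macroscopic states]
The \emph{observational deficit} is $\delta(\rho):=D(\rho\|\gm)-D(\Phi(\rho)\|\tau)$. The \emph{coarse-graining map} is $\mcl{C}:=\mcl{R}\circ\Phi$, and its fixed states form the set $\mf{M}$ of \emph{macroscopic states}. The \emph{infidelity} and the \emph{relative entropy of microscopicity} are
\[
\eps(\rho):=1-\max_{\sigma\in\mf{M}}F(\rho,\sigma)\;,\qquad\DM(\rho):=\min_{\sigma\in\mf{M}}D(\rho\|\sigma)\;.
\]
\end{definition}

Since $\gm\in\mf{M}$, we always have $\eps(\rho)<1$. Define
\[
\Gamma(\xi):=\gm^{1/4}\xi\gm^{1/4}\;,\qquad T(\xi):=\tau^{-1/4}\Phi(\Gamma(\xi))\tau^{-1/4}\;.
\]
Substitution gives $T^*T=\Gamma^{-1}\mcl{C}\,\Gamma$. Thus $\mcl{C}$ is diagonalizable with nonnegative eigenvalues, which are at most one because $\mcl{C}$ is a channel. In particular, $\Delta:=\lim_n\mcl{C}^n$ exists and projects onto the fixed points of $\mcl{C}$.

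\begin{definition}[Coarse-graining gap]
The \emph{gap} of $(\Phi,\gm)$ is
\[
g:=1-\max\big(\{0\}\cup(\operatorname{spec}\mcl{C}\setminus\{1\})\big)\in(0,1]\;.
\]
\end{definition}

When $\mf{M}=\{\gm\}$, the number $1-g$ is a $\chi^2$ contraction coefficient of the kind studied in~\cite{TKRWV}. In general, $\mcl{P}:=\Gamma^{-1}\Delta\Gamma$ is the orthogonal projection onto the fixed space of $T^*T$, so
\begin{equation}\label{eq:gap}
\|T(\xi)\|_2^2\leq(1-g)\|\xi\|_2^2+g\|\mcl{P}(\xi)\|_2^2\;.
\end{equation}

Because $\mcl{C}$ fixes an invertible state, the fixed points of $\mcl{C}^*$ form a $*$-algebra $\mf{F}$, and $\Delta^*$ is the $\gm$-preserving conditional expectation onto it~\cite{Petz,HJPW}. The standard structure theorem (see~\cite[Section~2.1]{GR}) then says the following. Write $\mcl{H}=\bigoplus_kL_k\ot R_k$ so that $\mf{F}=\bigoplus_k\mcl{L}(L_k)\ot\one$. There are invertible states $\omega_k$ on $R_k$ such that
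\begin{equation}\label{eq:structure}
\Delta(X)=\bigoplus_k\Tr_{R_k}[X_{kk}]\ot\omega_k\;,\qquad\mf{M}=\Big\{\bigoplus_kp_k\sigma_k\ot\omega_k\Big\}\;,
\end{equation}
where $p$ ranges over probability vectors and $\sigma_k$ over states on $L_k$. In particular, $\gm=\bigoplus_k\gm_k\ot\omega_k$ with $\gm_k>0$, so conjugation by $\gm^{it}$ preserves $\mf{F}$ and $\mf{M}$. Furthermore, $D(\rho\|\sigma)=D(\rho\|\Delta(\rho))+D(\Delta(\rho)\|\sigma)$ for $\sigma\in\mf{M}$. Hence $\DM(\rho)=D(\rho\|\Delta(\rho))$, and $\DM$ is continuous.

\begin{definition}[Sharp observables]
We set $\mf{S}:=\{\Phi^*(b):\ \Phi^*(b^\dagger b)=\Phi^*(b)^\dagger\Phi^*(b)\}$.
\end{definition}

The admissible $b$ form the null space of a positive semidefinite form, so $\mf{S}$ is a linear space. The next lemma belongs to Petz's theory; we include the short proof.

\begin{lemma}\label{lem:petz}
We have $\mf{F}\subseteq\mf{S}$. Moreover, for every state $\rho$ and every $\sigma\in\mf{M}$,
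\begin{equation}\label{eq:chain}
D(\rho\|\sigma)=\delta(\rho)+D(\Phi(\rho)\|\Phi(\sigma))\;.
\end{equation}
\end{lemma}

\begin{proof}
For $a\in\mf{F}$ put $\hat a=\mcl{R}^*(a)$, so that $\Phi^*(\hat a)=a$. Two uses of the Schwarz inequality give $a^\dagger a=\Phi^*\mcl{R}^*(a^\dagger a)\geq\Phi^*(\hat a^\dagger\hat a)\geq a^\dagger a$. Thus $a\in\mf{S}$.

By the DPI, $\delta$ is nonnegative and vanishes on $\mf{M}$. An invertible $\sigma\in\mf{M}$ is therefore an interior minimum, and the gradient $\log\sigma-\log\gm-\Phi^*(\log\Phi(\sigma)-\log\tau)$ is a multiple of $\one$. Its expectation in $\sigma$ is $\delta(\sigma)=0$, so it vanishes. Its expectation in $\rho$ gives~\eqref{eq:chain}. For general $\sigma$, use $(1-t)\sigma+t\gm$ and let $t\downarrow0$.
\end{proof}

\subsection{The case of a measurement}\label{sec:meas}

Let $\povm{P}=\{P_x\}$ be a POVM with nonzero elements, and let $\Phi=\mcl{M}_{\povm{P}}$, where $\mcl{M}_{\povm{P}}(X)=\sum_x\Tr[P_xX]\ketbra{x}$. Put $q_x=\Tr[P_x\gm]$. The map $\mcl{C}$ has the same nonzero eigenvalues as $\Phi\circ\mcl{R}$. Hence $g$ is the gap below the eigenvalue one of the $q$-reversible stochastic matrix
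\begin{equation}\label{eq:K}
K(x,x')=\Tr[P_x\gm^{1/2}P_{x'}\gm^{1/2}]/q_x\;.
\end{equation}

Let $\Pi_y=\sum_{x\in\mcl{X}_y}P_x$ be the maximal $\gm$-commuting projective post-processing of $\povm{P}$. It is shown in~\cite[Section~4]{NWKB} that $\mf{F}=\operatorname{span}\{\Pi_y\}$ and $\Delta(X)=\sum_y\Tr[\Pi_yX]\,\Pi_y\gm/\Tr[\Pi_y\gm]$.

For a state $\rho$, put $p_x=\Tr[P_x\rho]$ and $p(y)=\Tr[\Pi_y\rho]$. Let $F_y$ be the classical fidelity between $p$ and $q$, both conditioned on $\mcl{X}_y$. A macroscopic state $\sigma$ with block weights $r(y)$ satisfies $F(\rho,\sigma)\leq(\sum_y\sqrt{p(y)r(y)F_y})^2$, by monotonicity of the fidelity. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:classical}
\sum_yp(y)(1-F_y)\leq\eps(\rho)\;.
\end{equation}

\section{Optimal stability of macroscopic states}\label{sec:stability}

The following theorem is our main result. For $\Phi=\mcl{M}_{\povm{P}}$ and $\delta(\rho)=0$, its three items become the three characterizations of zero deficit in~\cite[Theorem~4.2]{NWKB}.

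\begin{theorem}[Stability of macroscopic states]\label{thm:main}
For every channel $\Phi$, invertible prior $\gm$, and state $\rho$,
\begin{equation}\label{eq:main}
\delta(\rho)\geq-\log\big(1-g\,\eps(\rho)\big)\;.
\end{equation}
Consequently, with $\eta:=(1-e^{-\delta(\rho)})/g\leq\delta(\rho)/g$:
\begin{enumerate}
\item some state $\sigma$ of the form~\eqref{eq:structure} satisfies $1-F(\rho,\sigma)\leq\eta$;
\item $1-F(\rho,\mcl{C}(\rho))\leq4\eta$;
\item $1-F(\rho,\Delta(\rho))\leq4\eta$.
\end{enumerate}
\end{theorem}

Item 1 restates~\eqref{eq:main}. Items 2 and 3 follow from the triangle inequality and monotonicity of $\sqrt{1-F}$, since $\mcl{C}$ and $\Delta$ fix $\sigma$. We prove~\eqref{eq:main} in Section~\ref{sec:proof}.

\begin{remark}[Tensorization]\label{rem:tensor}
The coarse-graining map of $(\Phi_1\ot\Phi_2,\gm_1\ot\gm_2)$ is $\mcl{C}_1\ot\mcl{C}_2$, whose gap is $\min\{g_1,g_2\}$. The identity channel has gap one. Theorem~\ref{thm:main} therefore holds with the same $g$ for any number of copies and any reference system, on arbitrarily entangled inputs.
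\end{remark}

\subsection{Proof of the stability bound}\label{sec:proof}

We first bound the overlap of a family of rotated square roots of $\rho$ with the fixed space.

\begin{lemma}\label{lem:overlap}
Let $\rho$ be an invertible state and $\xi_t:=\gm^{it/2}\rho^{1/2-it}\gm^{it/2}$. Then $\|T(\xi_t)\|_2^2\leq1-g\,\eps(\rho)$ for all $t\in\mathbb{R}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:structure}, the range of $\mcl{P}$ consists of the operators $\zeta=\bigoplus_ka_k\ot\omega_k^{1/2}$ with $a_k\in\mcl{L}(L_k)$. If $\|\zeta\|_2=1$, then $\zeta\zeta^\dagger\in\mf{M}$. Put
\[
\zeta_t=\gm^{-it/2}\zeta\gm^{-it/2}\;,\qquad\psi_t=\rho^{1/2-it}\;.
\]
Then $\zeta_t\zeta_t^\dagger=\gm^{-it/2}\zeta\zeta^\dagger\gm^{it/2}\in\mf{M}$ and $\psi_t\psi_t^\dagger=\rho$. By~\eqref{eq:uhlmann},
\[
|\langle\zeta,\xi_t\rangle|^2=|\langle\zeta_t,\psi_t\rangle|^2\leq F(\rho,\zeta_t\zeta_t^\dagger)\leq1-\eps(\rho)\;.
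\]
Maximizing over $\zeta$ gives $\|\mcl{P}(\xi_t)\|_2^2\leq1-\eps(\rho)$. Since $\|\xi_t\|_2=1$, the claim follows from~\eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $\delta$ and $\eps$ are continuous, so we may take $\rho$ invertible. Then $\Phi(\rho)$ is invertible too. Put $m=1-g\,\eps(\rho)>0$ and
\[
f(z):=\Tr\Big[\Phi(\rho)^z\;\tau^{-z/2}\,\Phi\big(\gm^{z/2}\rho^{1-z}\gm^{z/2}\big)\,\tau^{-z/2}\Big]\;.
\]
This is a finite linear combination of functions $e^{cz}$ with $c$ real. It is therefore entire, and bounded on the strip $0\leq\operatorname{Re}z\leq1/2$. Since $\Phi$ preserves the trace, $f(0)=1$ and
\[
f'(0)=\Tr[\Phi(\rho)(\log\Phi(\rho)-\log\tau)]+\Tr[\rho(\log\gm-\log\rho)]=-\delta(\rho)\;.
\]
On the left edge, the factors outside $\Phi$ are unitary, and channels contract the trace norm of every operator. Thus
\[
|f(it)|\leq\|\gm^{it/2}\rho^{1-it}\gm^{it/2}\|_1=1\;.
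\]
On the right edge, the Cauchy--Schwarz inequality and Lemma~\ref{lem:overlap} give
\[
|f(\tfrac12+it)|=\big|\Tr[\Phi(\rho)^{1/2+it}\,\tau^{-it/2}\,T(\xi_t)\,\tau^{-it/2}]\big|\leq\|T(\xi_t)\|_2\leq\sqrt m\;.
\]
Hadamard's three-lines theorem yields $\operatorname{Re}f(\theta)\leq(\sqrt m)^{2\theta}=m^\theta$ for $0\leq\theta\leq1/2$. The two sides agree at $\theta=0$. Comparing their right derivatives there gives $-\delta(\rho)\leq\log m$.
\end{proof}

\subsection{Optimality}

The bound is attained. In addition, for each individual measurement with gap away from one, $g$ is the right constant up to a bounded factor.

\begin{proposition}\label{prop:optimal}
\leavevmode
\begin{enumerate}
\item For all $g\in(0,1]$ and $\eps\in(0,1)$, there are a qubit POVM, a prior, and a state with this gap and this infidelity for which~\eqref{eq:main} is an equality.
\item For every POVM and invertible prior with $g<1$,
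\[
g\leq\inf_{\rho\notin\mf{M}}\frac{\delta(\rho)}{\eps(\rho)}\leq\frac{2g}{1-g}\;.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
1. Take $\gm=\operatorname{diag}(1-\eps,\eps)$, $P_0=\operatorname{diag}(1,s)$, and $P_1=\operatorname{diag}(0,1-s)$ with $0<s\leq1$, omitting $P_1$ if $s=1$. Then $\mf{M}=\{\gm\}$ and $q_0=1-\eps+s\eps$. From~\eqref{eq:K}, $g=s/q_0$, which takes every value in $(0,1]$. The state $\rho=\ketbra{0}$ has infidelity $\eps$, and $e^{-\delta(\rho)}=(1-\eps)/q_0=1-g\eps$.

2. The lower bound follows from~\eqref{eq:main}. Let $v$ be a real eigenvector of $K$ with eigenvalue $\lambda=1-g$ and $\sum_xq_xv_x^2=1$. The indicator of each $\mcl{X}_y$ has eigenvalue one, so $\sum_{x\in\mcl{X}_y}q_xv_x=0$. Put $X=\gm^{1/2}(\sum_xv_xP_x)\gm^{1/2}$. For small $t$, the state $\rho=\gm+tX$ has outcome distribution $p_x=q_x(1+t\lambda v_x)$.

In an eigenbasis of $\gm$, with eigenvalues $\mu_i$,
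\[
D(\rho\|\gm)=\frac{t^2}2\sum_{i,j}|X_{ij}|^2\,\frac{\log\mu_i-\log\mu_j}{\mu_i-\mu_j}+O(t^3)\;,
\]
where the quotient means $1/\mu_i$ if $\mu_i=\mu_j$. The logarithmic mean dominates the geometric mean, so the sum is at most $\Tr[X\gm^{-1/2}X\gm^{-1/2}]=\lambda$. Also $D(p\|q)=t^2\lambda^2/2+O(t^3)$. Hence $\delta(\rho)\leq t^2\lambda g/2+O(t^3)$. Expanding the left side of~\eqref{eq:classical} gives $\eps(\rho)\geq t^2\lambda^2/4+O(t^3)$. Now let $t\to0$.
\end{proof}

\section{Relative entropy of microscopicity}\label{sec:micro}

The inequality $\delta\leq\DM$ follows from~\eqref{eq:chain}; for measurements it is contained in~\cite[Theorem~5.5]{NWKB}. We now find the best possible converse.

The Kraus operators of $\Delta$ in~\eqref{eq:structure} span $\bigoplus_k\one\ot\mcl{L}(R_k)$, which contains $\one$. Hence $\kappa_0\Delta-\id$ is completely positive for some finite $\kappa_0\geq1$. Let $\kappa\in[1,\kappa_0]$ be the least number such that $\kappa\,\Phi\circ\Delta-\Phi$ is completely positive. Neither constant changes when a reference system is added. For a measurement,
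\begin{equation}\label{eq:kappa}
\kappa=\max_y\max_{x\in\mcl{X}_y}\frac{\|P_x\|_\infty\Tr[\Pi_y\gm]}{q_x}\leq\min\Big\{\frac1{\min_xq_x},\ \|\gm^{-1}\|_\infty\Big\}\;.
\end{equation}

\begin{theorem}[Entropic stability]\label{thm:entropic}
For every channel and invertible prior, a state with $\delta=\delta(\rho)\leq g$ satisfies
\begin{equation}\label{eq:entropic}
\delta\leq\DM(\rho)\leq\delta+\frac\delta g\log\frac{e\kappa g}\delta\;.
\end{equation}
If $\Phi=\mcl{M}_{\povm{P}}$, with no reference system, then every state satisfies
\begin{equation}\label{eq:linear}
\DM(\rho)\leq\Big(1+\frac{4+2\log\kappa}g\Big)\delta(\rho)\;.
\end{equation}
\end{theorem}

By~\eqref{eq:K} and~\eqref{eq:kappa}, the constants for a measurement are controlled by a Markov chain on its outcomes, however large the Hilbert space is. The next theorem says exactly when the logarithm of $\delta$ is needed.

\begin{theorem}[The two possible rates]\label{thm:dichotomy}
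Assume $\mcl{C}\neq\id$. Let $\Omega(x)$ be the supremum of $\DM(\rho)$ over all reference systems $E$ and all states with $\delta(\rho)\leq x$, both computed for $(\Phi\ot\id_E,\gm\ot u_E)$. As $x\downarrow0$,
\[
\Omega(x)=\begin{cases}\Theta(x)&\text{if }\mf{S}=\mf{F}\;,\\ \Theta\big(x\log(1/x)\big)&\text{if }\mf{S}\neq\mf{F}\;.\end{cases}
\]
In the second case, a qubit $E$ attains this order.
\end{theorem}

The condition $\mf{S}=\mf{F}$ expresses positivity of a GNS gap. The first case adapts results of~\cite{GR,GG1,GG2} to channels with different input and output, and is included to complete the classification. The obstruction behind the second case was found for semigroups in~\cite{LWW}. The new content is the exact rate in that case.

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:entropic}]
Let $\eps=\eps(\rho)$. If $\eps=0$, all quantities vanish. Otherwise we use a variant of the argument for the quantum Fano inequality~\cite{Schumacher}. Choose $\sigma_0\in\mf{M}$ with $F(\rho,\sigma_0)=1-\eps$. By Uhlmann's theorem, there are purifications $\ket\psi$ of $\rho$ and $\ket\phi$ of $\sigma_0$ with
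\[
\ket\psi=\sqrt{1-\eps}\,\ket\phi+\sqrt\eps\,\ket\chi\;,
\]
where $\ket\chi$ is a unit vector orthogonal to $\ket\phi$. Let $\nu$ be the marginal of $\ket\chi$, and set $\sigma=(1-\eps)\sigma_0+\eps\Delta(\nu)\in\mf{M}$. Then $\Phi(\sigma)\geq(1-\eps)\Phi(\sigma_0)+(\eps/\kappa)\Phi(\nu)$. Operator monotonicity of the logarithm and the DPI give
\[
D(\Phi(\rho)\|\Phi(\sigma))\leq D\Big(\ketbra\psi\,\Big\|\,(1-\eps)\ketbra\phi+\frac\eps\kappa\ketbra\chi\Big)=h_2(\eps)+\eps\log\kappa\;.
\]
Using~\eqref{eq:chain} and $h_2(\eps)\leq\eps\log(e/\eps)$, we obtain
\begin{equation}\label{eq:fano}
\DM(\rho)\leq\delta(\rho)+\eps\log(e\kappa/\eps)\;.
\end{equation}
The last term increases on $(0,1]$, and $\eps\leq\delta/g\leq1$ by Theorem~\ref{thm:main}. This proves~\eqref{eq:entropic}.

For~\eqref{eq:linear} we use a standard comparison with the Hellinger distance. Let $p$ and $\pi$ be the outcome distributions of $\rho$ and $\Delta(\rho)$, so that $p\leq\kappa\pi$. The function $w^2\log w^2-w^2+1$ and its derivative vanish at $w=1$. Its second derivative is at most $4+2\log\kappa$ on $(0,\sqrt\kappa]$, so there it is at most $(2+\log\kappa)(w-1)^2$. Setting $w=\sqrt{p_x/\pi_x}$ and averaging over $\pi$ gives
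\[
D(p\|\pi)\leq(4+2\log\kappa)\sum_yp(y)\big(1-\sqrt{F_y}\big)\leq(4+2\log\kappa)\,\eps\;,
\]
by~\eqref{eq:classical}. Conclude with~\eqref{eq:chain} and Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy} when $\mf{S}\neq\mf{F}$]
The upper bound is~\eqref{eq:entropic}, since $g$ and $\kappa$ do not depend on $E$.

For the lower bound, take an element of $\mf{S}\setminus\mf{F}$, subtract its image under $\Delta^*$, and normalize. This gives $W=\Phi^*(b)$ with equality in the Schwarz inequality, $\Delta^*(W)=0$, and $\Tr[\gm W^\dagger W]=1$. For small $s>0$ put
\[
V=\one\ot\ket0+\sqrt s\,W\ot\ket1\;,\qquad v=\one\ot\ket0+\sqrt s\,b\ot\ket1\;,\qquad\rho_s=\frac{V\gm V^\dagger}{1+s}\;.
\]
By~\eqref{eq:choi}, $(\Phi\ot\id)(\rho_s)=v\tau v^\dagger/(1+s)$. The nonzero spectrum of $\rho_s$ is that of $\gm^{1/2}(\one+sW^\dagger W)\gm^{1/2}/(1+s)$. As $\gm$ is invertible, $S(\rho_s)=S(\gm)+O(s)$. Also $\Tr_E\rho_s=\gm+O(s)$. Therefore $D(\rho_s\|\gm\ot u_E)=\log2+O(s)$. The same computation applies to the output, so $\delta(\rho_s)=O(s)$.

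Since $\Delta^*$ is a $\gm$-preserving conditional expectation, every $Y$ satisfies
\[
\Tr[Y\Delta(W\gm)]=\Tr[\gm\,\Delta^*(Y)W]=\Tr[\gm\,\Delta^*(Y)\Delta^*(W)]=0\;.
\]
Hence $(\Delta\ot\id)(\rho_s)$ is block diagonal in $E$. Let $\bar\rho_s$ be $\rho_s$ dephased in the basis $\ket0,\ket1$ of $E$. Then
\[
\DM(\rho_s)\geq S(\bar\rho_s)-S(\rho_s)\geq h_2\Big(\frac s{1+s}\Big)+\frac{S(\gm)}{1+s}-S(\rho_s)=s\log\frac1s+O(s)\;.
\]
Taking $s$ to be a small constant multiple of $x$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy} when $\mf{S}=\mf{F}$]
The continuous function $\delta$ takes all small nonnegative values, so $\Omega(x)\geq x$ for small $x$.

For the converse, write $\|X\|_\sigma^2=\Tr[\sigma X^\dagger X]$ and $b^\circ=(\id-\Delta^*)\Phi^*(b)$. The map $\Delta^*$ is an orthogonal projection for $\|\cdot\|_\gm$, so $\|b^\circ\|_\gm\leq\|\Phi^*(b)\|_\gm\leq\|b\|_\tau$. Equality throughout forces $\Phi^*(b)\in\mf{S}=\mf{F}$, hence $b^\circ=0$ and $b=0$. By compactness, $\|b^\circ\|_\gm^2\leq\lambda\|b\|_\tau^2$ for some $\lambda\in(0,1)$ and all $b$. Summing over matrix entries extends this to every $E$ with the same $\lambda$. We now absorb $E$ into the notation.

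An invertible $\sigma\in\mf{M}$ equals $a\gm a^\dagger$ with $a=\sigma^{1/2}\gm^{-1/2}\in\mf{F}$. With $\hat a$ as in Lemma~\ref{lem:petz}, we have $(b\hat a)^\circ=b^\circ a$ and $\Phi(\sigma)=\hat a\tau\hat a^\dagger$. Applying the last inequality to $b\hat a$ yields
\begin{equation}\label{eq:gns}
\|b^\circ\|_\sigma^2\leq\lambda\|b\|_{\Phi(\sigma)}^2\;.
\end{equation}
We use three known facts, all recorded in~\cite[Sections~2.3 and~2.4]{GG2}. For invertible states, the Lesniewski--Ruskai formula~\cite{LR} is
\begin{equation}\label{eq:LR}
D(\rho\|\sigma)=\int_0^\infty\max_Z\Big\{2\operatorname{Re}\Tr[(\rho-\sigma)Z]-\|Z^\dagger\|_\rho^2-r\|Z\|_\sigma^2\Big\}\frac{r\,dr}{(1+r)^2}\;.
\end{equation}
An inequality of Gao and Zhao gives, for $0<s<1$,
\begin{equation}\label{eq:GZ}
D((1-s)\sigma+s\rho\|\sigma)\geq\big(s+(1-s)\log(1-s)\big)D(\rho\|\sigma)\geq\tfrac12s^2D(\rho\|\sigma)\;.
\end{equation}
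Lastly, $\delta$ is convex, because it is a linear function minus a conditional entropy of a Stinespring dilation.

Fix $t\in(0,1)$ with $\lambda':=\lambda(1+t)/(1-t)<1$. Let $\rho$ be invertible and $\sigma=\Delta(\rho)$. Suppose first that $(1-t)\sigma\leq\rho\leq(1+t)\sigma$. Then~\eqref{eq:gns} gives $\|(b^\circ)^\dagger\|_\rho^2\leq\lambda'\|b^\dagger\|_{\Phi(\rho)}^2$. Moreover, $\Tr[\Phi(\rho-\sigma)b]=\Tr[(\rho-\sigma)b^\circ]$. Thus the braces in~\eqref{eq:LR} for the output pair at $Z=b$ are at most $\lambda'$ times the braces for the input pair at $Z=b^\circ/\lambda'$. By~\eqref{eq:chain}, $\delta(\rho)\geq(1-\lambda')\DM(\rho)$.

In general $\rho\leq\kappa_0\sigma$. With $s=t/\kappa_0$, the state $\rho'=(1-s)\sigma+s\rho$ obeys the two order bounds and has $\Delta(\rho')=\sigma$. Convexity and~\eqref{eq:GZ} give
\[
s\,\delta(\rho)\geq\delta(\rho')\geq(1-\lambda')D(\rho'\|\sigma)\geq\tfrac12(1-\lambda')s^2\DM(\rho)\;.
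\]
The constants do not depend on $E$, and continuity covers singular $\rho$.
\end{proof}

\begin{example}[The coefficient of the logarithm]\label{ex:qubit}
Measure the Pauli operator $\sigma_z$ with prior $\gm=(\one+r\sigma_x)/2$, where $0<r<1$. Then $g=1-\sqrt{1-r^2}$. With $W=\sigma_z$, the states $\rho_s$ have $\delta(\rho_s)=\ell s/(1+s)$, where $\ell=r\log\frac{1+r}{1-r}$. Every limit point of $\Omega(x)/(x\log(1/x))$ therefore lies in $[1/\ell,1/g]$. Since $\ell/g\to4$ as $r\to0$, the leading coefficient in~\eqref{eq:entropic} is optimal within a factor of four.
\end{example}

\begin{remark}[Semigroups]
Let $\Phi_t$ be a semigroup that is KMS-symmetric for $\gm$, meaning that each $\Phi_t$ is its own Petz map, and let $\lambda$ be the gap of its generator. Then $\mcl{C}=\Phi_{2t}$ and $g=1-e^{-2\lambda t}$. For invertible $\rho$, let $J=-\frac{d}{dt}D(\Phi_t(\rho)\|\gm)|_{t=0}$ be the entropy production. Letting $t\downarrow0$ in~\eqref{eq:main} and~\eqref{eq:fano} gives
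\[
J\geq2\lambda\,\eps(\rho)\;,\qquad\DM(\rho)\leq\frac J{2\lambda}\log\frac{2e\kappa_0\lambda}J\quad\text{if }J\leq2\lambda\;,
\]
with any reference system. Thus the failure of the complete modified logarithmic Sobolev inequality found in~\cite{LWW} for KMS-symmetric semigroups is never worse than logarithmic.
\end{remark}

\section{Observer-dependent correlations}\label{sec:corr}

We now take $\Phi=\mcl{M}_{\povm{P}}\ot\id_B$, where $\povm{P}$ acts on a system $A$. Join two outcomes when $P_xP_{x'}\neq0$, and let $\mcl{X}'_z$ be the connected components of the resulting graph. The operators $Q_z=\sum_{x\in\mcl{X}'_z}P_x$ are mutually orthogonal and sum to $\one$, so they are projections. They form the maximal projective post-processing of $\povm{P}$ for the uniform prior~\cite{NWKB}.

\subsection{Locally macroscopic states with correlated priors}

For product priors, these states are described in~\cite[Theorem~6.1]{NWKB}, and the correlated case is left open in~\cite[Remark~6.2]{NWKB}. Theorem~\ref{thm:main} already applies to correlated priors, so it only remains to identify $\mf{M}$. We do so with the modular theory of sufficiency~\cite{Takesaki,AC,Petz}.

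\begin{theorem}[Correlated priors]\label{thm:correlated}
For any invertible prior $\gm=\gm_{AB}$,
\begin{equation}\label{eq:SF}
\mf{S}=\operatorname{span}\{Q_z\}\ot\mcl{L}(\mcl{H}_B)\;,\qquad\mf{F}=\bigcap_{t\in\mathbb{R}}\gm^{it}\,\mf{S}\,\gm^{-it}\;.
\end{equation}
There are spaces $L_k$ and $R_{zk}$ (the latter possibly zero), unitaries $U_z:\mcl{H}_B\to\bigoplus_kL_k\ot R_{zk}$, and invertible states $\omega_k$ on $\bigoplus_zQ_z\mcl{H}_A\ot R_{zk}$ such that the following are equivalent:
\begin{enumerate}
\item $\delta(\rho_{AB})=0$;
\item $\mcl{C}(\rho_{AB})=\rho_{AB}$;
\item $\Delta(\rho_{AB})=\rho_{AB}$;
\item $\rho_{AB}=U^\dagger(\bigoplus_kp_k\sigma_k\ot\omega_k)U$ for a probability vector $p$ and states $\sigma_k$ on $L_k$, where $U=\bigoplus_zQ_z\ot U_z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $b_x\in\mcl{L}(\mcl{H}_B)$ be the diagonal blocks of an output operator $b$. Then $\Phi^*(b)=\sum_xP_x\ot b_x$ and $\Phi^*(b^\dagger b)\geq\sum_xP_x\ot b_x^\dagger b_x$. As in the scalar computation of~\cite{NWKB},
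\[
\Tr[\Phi^*(b^\dagger b)-\Phi^*(b)^\dagger\Phi^*(b)]\geq\frac12\sum_{x,x'}\Tr[P_xP_{x'}]\,\|b_x-b_{x'}\|_2^2\;.
\]
Equality in the Schwarz inequality thus makes $b_x$ constant on each component. Conversely,
\[
j\Big(\sum_zQ_z\ot X_z\Big):=\sum_z\sum_{x\in\mcl{X}'_z}\ketbra{x}\ot X_z
\]
is a unital $*$-homomorphism with $\Phi^*\circ j=\id$. This identifies $\mf{S}$.

Let $\mf{A}$ be the intersection in~\eqref{eq:SF}. We have $\mf{F}\subseteq\mf{A}$, because $\mf{F}\subseteq\mf{S}$ and $\mf{F}$ is invariant under conjugation by $\gm^{it}$. The unital $*$-algebra $\mf{A}$ has the same invariance. Takesaki's theorem~\cite{Takesaki} therefore provides a $\gm$-preserving conditional expectation $\mcl{E}^*$ onto $\mf{A}$. From $\mcl{E}^*=\Phi^*\circ j\circ\mcl{E}^*$ we get $\mcl{E}=(j\circ\mcl{E}^*)^*\circ\Phi$. So a single channel recovers from $\Phi$ all states fixed by $\mcl{E}$, including $\gm$. These states have zero deficit by the DPI, and lie in $\mf{M}$ by Theorem~\ref{thm:main}. Hence $\dim\mf{A}=\operatorname{rank}\mcl{E}\leq\operatorname{rank}\Delta=\dim\mf{F}$, and $\mf{A}=\mf{F}$.

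Each $a\in\mf{F}\cong\bigoplus_k\mcl{L}(L_k)$ can be written as $\sum_zQ_z\ot\pi_z(a)$, where $\pi_z$ is a unital $*$-representation on $\mcl{H}_B$. Decomposing $\pi_z$ into irreducibles gives $U_z$ with $U_z\pi_z(\bigoplus_ka_k)U_z^\dagger=\bigoplus_ka_k\ot\one_{R_{zk}}$. Thus $U$ brings $\mf{F}$ to the form used in~\eqref{eq:structure}, with $R_k=\bigoplus_zQ_z\mcl{H}_A\ot R_{zk}$. Conditions 2, 3, and 4 all describe $\mf{M}$. They are equivalent to condition 1 by the DPI and Theorem~\ref{thm:main}.
\end{proof}

The separable form obtained in~\cite{NWKB} for product priors does not persist, since an entangled prior is itself macroscopic.

\subsection{Recovery by the ordinary Petz map}

For product priors, the gap can be removed from item 2 of Theorem~\ref{thm:main}. General recovery theorems use rotated Petz maps, and the bound $\delta(\rho)\geq-\log F(\rho,\mcl{C}(\rho))$ for the ordinary one is false for general channels~\cite{Bha23}.

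\begin{theorem}\label{thm:petz}
If $\gm=\gm_A\ot\gm_B$, then $\arccos\sqrt{F(\rho,\mcl{C}(\rho))}\leq3\sqrt{\delta(\rho)}$ for every state $\rho=\rho_{AB}$.
\end{theorem}

\begin{proof}
Put $\rho_t=\gm^{-it/2}\mcl{R}\big(\tau^{it/2}\Phi(\rho)\tau^{-it/2}\big)\gm^{it/2}$. By~\cite[Theorem~2.1]{JRSWW},
\[
\delta(\rho)\geq-\int_{\mathbb{R}}\beta(t)\log F(\rho,\rho_t)\,dt\;,\qquad\beta(t)=\frac\pi{2(1+\cosh\pi t)}\;,
\]
where $\beta$ is a probability density. Let $\vartheta=\arccos\sqrt F$ and $a(t)=\vartheta(\rho,\rho_t)$. Since $\vartheta^2\leq-\log\cos^2\vartheta$, we have $\int\beta a\leq\sqrt{\delta(\rho)}$.

Here $\tau=q\ot\gm_B$, the factor $q$ commutes with $\Phi(\rho)$, and $\mcl{R}$ acts trivially on $B$. Therefore $\rho_t=\gm_A^{-it/2}\mcl{C}(\rho)\gm_A^{it/2}$ is the orbit of a unitary group. For all $s$ and $t$,
\begin{equation}\label{eq:three}
a(0)\leq a(s)+\vartheta(\rho_s,\rho_0)=a(s)+\vartheta(\rho_{s+t},\rho_t)\leq a(s)+a(s+t)+a(t)\;.
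\end{equation}
We now couple $s$ and $t$ so that $s$, $t$, and $s+t$ all have density $\beta$, a construction known for symmetric unimodal laws~\cite{RU}. The density $\beta$ is a mixture of uniform densities on $[-\ell,\ell]$, where $\ell>0$ has density $-2\ell\beta'(\ell)$. Draw $w$ uniformly from $[-1,1]$, independently of $\ell$, and set $s=\ell w$ and $t=\ell(w-\operatorname{sgn}w)$. Given $\ell$, each of $s$, $t$, and $s+t$ is uniform on $[-\ell,\ell]$. Averaging~\eqref{eq:three} gives $a(0)\leq3\sqrt{\delta(\rho)}$.
\end{proof}

\subsection{Observational discord}

Let $\rho_{AB}$ have invertible marginals, and let $\mathsf{X}$ be the outcome of $\povm{P}$. The \emph{observational discord} $d=I(A;B)-I(\mathsf{X};B)$ is the deficit for the prior $\rho_A\ot\rho_B$. The corresponding $\DM$ is the \emph{relative entropy of local microscopicity}. A quantitative relation between the two is asked for in~\cite[Section~6.2]{NWKB}.

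\begin{corollary}\label{cor:discord}
Let $g$, $\kappa$, and $\{\Pi_y\}$ be those of $(\povm{P},\rho_A)$, so that they do not depend on $B$.
\begin{enumerate}
\item Some state $\sigma=\sum_y\Pi_y\rho_A\ot\sigma_B^y$ with $\sigma_B^y\geq0$ satisfies $1-F(\rho_{AB},\sigma)\leq(1-e^{-d})/g$.
\item If $d\leq g$, then $d\leq\DM(\rho_{AB})\leq d+(d/g)\log(e\kappa g/d)$.
\item For fixed $\povm{P}$ and $\rho_A$, a bound $\DM\leq c\,d$ holds for all extensions $\rho_{AB}$ if and only if every $Q_z$ commutes with $\rho_A$. Otherwise, the order $d\log(1/d)$ is attained with a qubit $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
For a product prior, neither $\delta$ nor $\mcl{C}$ depends on the factor on $B$. Items 1 and 2 therefore follow from Theorems~\ref{thm:main} and~\ref{thm:entropic} with Remark~\ref{rem:tensor}. If all $Q_z$ commute with $\rho_A$, then $\mf{S}=\mf{F}$ by~\eqref{eq:SF}, and the linear bound in the proof of Theorem~\ref{thm:dichotomy} applies.

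Otherwise, some $Q=Q_z$ is a proper part of some $\Pi_y$. Put $Z=2Q-\one$ and, for small $s>0$,
\[
\alpha=\frac{\rho_A-sZ\rho_AZ}{1-s}\;,\qquad\ket{e_\pm}=\frac{\ket0\pm\sqrt s\,\ket1}{\sqrt{1+s}}\;,\qquad V=Q\ot\ket{e_+}+(\one-Q)\ot\ket{e_-}\;.
\]
Then $\alpha$ is a state, $V$ is an isometry, and $\rho_{AB}=V\alpha V^\dagger$ has marginal $\rho_A$. Given any outcome, $B$ is in one of the pure states $\ket{e_\pm}$. Hence $I(\mathsf{X};B)=S(B)$ and $d=S(\rho_A)-S(\alpha)=O(s)$.

Let $\mathsf{Y}$ label the block $\mcl{X}_y$ containing $\mathsf{X}$. By~\eqref{eq:chain}, $\DM-d=I(\mathsf{X};B|\mathsf{Y})=S(B|\mathsf{Y})$. In the block containing $Q$, the state of $B$ mixes $\ket{e_\pm}$ with fixed positive weights $w$ and $1-w$. Its determinant is $4w(1-w)s/(1+s)^2$, so its entropy is of order $s\log(1/s)$.
\end{proof}

\begin{remark}[Approximate Markov chains]
Apply Theorem~\ref{thm:main} to $\Phi=\Tr_C$ with an invertible prior $\rho_A\ot\rho_{BC}$. The deficit of $\rho_{ABC}$ is $I(A;C|B)$, and all macroscopic states are quantum Markov chains. Thus $\rho_{ABC}$ has infidelity at most $I(A;C|B)/g$ to an exact Markov chain, where $g$ depends only on $\rho_{BC}$. A failure of robustness, as in~\cite{ILW,CSW}, therefore requires this gap to close.
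\end{remark}

\section{Conclusion}

A small observational deficit forces a state to be close to a macroscopic one, and the exact worst-case trade-off depends only on the gap of the coarse-graining map. In relative entropy, quantum side information can cost one logarithm and no more. It does so precisely when some sharp observable is not fixed by the adjoint of the coarse-graining map.

Several questions remain. We have not determined the exact coefficient of $x\log(1/x)$ in Theorem~\ref{thm:dichotomy}, nor the best constant in Theorem~\ref{thm:petz}. Since~\eqref{eq:main} contains no dimension, it is also natural to ask whether it extends to von Neumann algebras whenever the gap is positive. Our proofs cover finite dimensions only.

\end{document}
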